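\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\lea}{\lessapprox}

\title{Almost sure limits for Wick powers and general functions of Gaussian difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a centered Gaussian process $G$ with stationary increments, continuous in mean square, and a bounded function $g$ of compact support. We prove that
\[
\int :\Big(\frac{G(x+h)-G(x)}{h}\Big)^k:\,g(x)\,dx
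\]
converges almost surely as $h\downarrow0$ if and only if an explicit spectral integral is finite. This removes all the regularity hypotheses from a theorem of Marcus and Rosen. We also answer their question whether the Wick expansion of a general function $f$ of the normalized increments holds almost surely. Under their hypotheses it holds for all $f\in L^2$ when the variance of the increments has index less than two. At index two it holds for $f\in L^p$, $p>2$, and can fail for $p=2$.
\end{abstract}

\section{Introduction}

Throughout, $G=\{G(x),x\in\R_+\}$ is a measurable centered Gaussian process with stationary increments and $G(0)=0$, and $\si^2(h)=EG^2(|h|)$ is continuous. We write
\[
D_h(x)=\frac{G(x+h)-G(x)}h,\qquad s(h)=\frac{\si(h)}h,\qquad \rho=\frac12(\si^2)'',
\]
with the derivative taken in the sense of distributions. The spectral measure of the generalized derivative $G'$ is the symmetric measure $\mu$ with $\int(1+\xi^2)^{-1}d\mu<\infty$ and Fourier transform $\rho$. Thus
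\[
s^2(h)=\int|m(h\xi)|^2\,\mu(d\xi),\qquad m(u)=\frac{e^{iu}-1}{iu}.
\]

Let $\gamma$ be the standard normal law and $H_j$ the Hermite polynomials, orthonormal in $L^2(\gamma)$. The Wick powers of a centered normal variable $U$ of variance $v^2$ are $:U^k:\,=\sqrt{k!}\,v^kH_k(U/v)$. Let $\mathcal B_0$ be the class of bounded measurable functions of compact support on $\R_+$. For $g\in\mathcal B_0$ put
\[
X_h=X_{k,h}=\int:D_h(x)^k:\,g(x)\,dx .
\]
The paths of $G$ are locally in $L^k$, so $X_h$ is continuous in $h>0$. Our subject is its behavior at $h=0$.

Marcus and Rosen \cite[Theorem 1.1]{MR} proved that $X_h$ converges almost surely to the Wick power chaos $:(G')^k:(g)$ under the following hypotheses.
\begin{itemize}
\item[(A1)] $\si^2$ is convex, regularly varying at zero and twice differentiable away from zero. Both $h^2/\si^2(h)$ and $\si^2(h)/h$ tend to $0$ with $h$.
\item[(A2)] $\si^2(x+h)+\si^2(x-h)-2\si^2(x)\le Ch^2\si^2(x)/x^2$ for $0<h\le x/8$.
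\item[(A3)] There are $\zeta<1/k$ and $M>0$ such that $\rho(x)\le C|x|^{-\zeta}$ and $|\rho(x+h)-\rho(x)|\le C|h|\rho(x)/|x|$ for $0<4|h|\le|x|\le M$.
\end{itemize}
Their proof uses majorizing measures and a polynomial rate of convergence in $L^2$. Our first theorem needs no rate and none of these hypotheses. With $\hat g(\xi)=\int e^{ix\xi}g(x)\,dx$, define a measure on $\R^k$ by
\[
\nu_k(d\xi)=|\hat g(\xi_1+\dots+\xi_k)|^2\,\mu(d\xi_1)\cdots\mu(d\xi_k).
\]
The $r$-variation $V_r(u;T)$ of a function $u$ is the supremum of $(\sum_i|u(t_{i+1})-u(t_i)|^r)^{1/r}$ over finite increasing sequences in $T$.

\begin{theorem}\label{t1}
Let $k\ge1$ and $g\in\mathcal B_0$.
\begin{itemize}
\item[(i)] If $\nu_k(\R^k)<\infty$, then $X_0=\lim_{h\downarrow0}X_h$ exists almost surely and in $L^2$. Moreover, for all $r>2$, $p\ge2$ and $\de>0$,
\begin{equation}\label{var}
\big\|V_r(X;[0,\de])\big\|_p\le C_{k,r}\,p^{k/2}\,\|X_\de-X_0\|_2 ,
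\end{equation}
where $C_{k,r}$ depends only on $k$ and $r$.
\item[(ii)] If $\nu_k(\R^k)=\infty$, then $|X_h|\to\infty$ in probability as $h\downarrow0$.
\end{itemize}
\end{theorem}

The limit $X_0$ agrees with the chaos of \cite{MR0,MR} in the setting of those papers, so we also denote it by $:(G')^k:(g)$. The left side of \eqref{var} is at least $\|X_\de-X_0\|_2$, so the bound has the exact order in $\de$. It fails for $r=2$; see Remark \ref{r2}.

\begin{corollary}\label{c1}
If $\rho$ is an $L^k$ function on some neighborhood of zero, then for each $g\in\mathcal B_0$
\[
\lim_{h\downarrow0}\int:\Big(\frac{G(x+h)-G(x)}h\Big)^k:g(x)\,dx=\;:(G')^k:(g)\qquad a.s.
\]
The condition on $\rho$ is also necessary if $k$ is even, or if $k\ge2$ and $\si^2$ is convex.
\end{corollary}

This covers, for instance, $\rho(x)=|x|^{-1/k}(\log 1/|x|)^{-2/k}$ near zero, as well as covariances that are discontinuous or change sign.

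Now replace the Wick power by a general function. Put
\[
Y_h(x)=\frac{G(x+h)-G(x)}{\si(h)},\qquad \Phi_h(f)=\int f(Y_h(x))\,g(x)\,dx .
\]
Under (A1)--(A3), for $f=\sum a_jH_j\in L^2(\gamma)$ and $g$ the indicator of an interval, it is shown in \cite{MR0} that
\begin{equation}\label{exp}
\Phi_h(f)=\sum_{j=0}^k\frac{a_j}{\sqrt{j!}}\,s(h)^{-j}:(G')^j:(g)+o\big(s(h)^{-k}\big)
\end{equation}
in $L^2$. In \cite[Section 2]{MR} the authors ask whether \eqref{exp} holds almost surely. Their theorem is the case $f=H_k$. The almost sure law for the leading term, with $f$ bounded and continuous, goes back to Wschebor \cite{W} and Aza\"{\i}s and Wschebor \cite{AW}. The next theorem answers the question. Functions $f$ are always taken to be Borel.

\begin{theorem}\label{t2}
Assume (A1)--(A3), let $\beta$ be the index of regular variation of $\si^2$, and let $g\in\mathcal B_0$.
\begin{itemize}
\item[(a)] If $\beta<2$, then almost surely \eqref{exp} holds for all $f\in L^2(\gamma)$ simultaneously, and uniformly over the unit ball of $L^2(\gamma)$.
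\item[(b)] If $\beta=2$ and $f\in L^p(\gamma)$ for some $p>2$, then \eqref{exp} holds almost surely.
\item[(c)] There are a process satisfying (A1)--(A3) for every $k$, with $\beta=2$, and a function $f\in L^2(\gamma)$, such that
\[
\limsup_{h\downarrow0}\int_0^1f(Y_h(x))\,dx=\infty\qquad a.s.
\]
\end{itemize}
\end{theorem}

Part (a) applies to fractional Brownian motion with Hurst index in $(1-\frac1{2k},1)$.

To prove Theorem \ref{t1} we compare $X_h$ with the conditional expectation of $X_0$ given the frequencies of $G$ below $1/h$. Comparing averages with spectral projections is an idea of Gaposhkin \cite{Ga}. Deducing variation bounds from a martingale and estimates on dyadic intervals is the method of Bourgain \cite{B} and of Jones, Seeger and Wright \cite{JSW}. Martingale and convolution approximations are also commonly used together for Gaussian multiplicative chaos; see, e.g., \cite{La}. The proof of Theorem \ref{t2}(b) uses a weak form of Berman's local nondeterminism \cite{Be}, and a splitting into adjacent and separated intervals of the kind used by Bourgain and Guth \cite{BG}.

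Section \ref{s2} contains the second moment estimates and Section \ref{s3} the general inequalities. Theorem \ref{t1} is proved in Section \ref{s4}, and the three parts of Theorem \ref{t2} in Sections \ref{s5}--\ref{s7}.

\section{$L^2$ results}\label{s2}

Enlarging the probability space if necessary, write $D_h(x)=W(e^{ix\,\cdot}\,m(h\,\cdot))$, where $W$ is an isonormal process on the real Hilbert space of $w\in L^2(\mu)$ with $w(-\xi)=\overline{w(\xi)}$. For $\xi\in\R^k$ put $|\xi|=\max_i|\xi_i|$. For symmetric $F\in L^2(\nu_k)$ with $F(-\xi)=\overline{F(\xi)}$, let $\I_k(F)$ be the element of the $k$-th Wiener chaos with kernel $\hat g(\xi_1+\dots+\xi_k)F(\xi)$. Let $E_R$ denote conditional expectation given all $W(w)$ with $w$ vanishing off $[-R,R]$. By \cite[Chapter 4]{J},
\begin{equation}\label{iso}
E\,\I_k(F)^2=k!\int|F|^2d\nu_k,\qquad E_R\,\I_k(F)=\I_k(F1_{\{|\xi|\le R\}}).
\end{equation}
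Since $:W(w)^k:$ has kernel $w^{\otimes k}$, Fubini's theorem gives
\begin{equation}\label{rep}
X_h=\I_k(F_h),\qquad F_h(\xi)=\prod_{i=1}^km(h\xi_i).
\end{equation}

\begin{lemma}\label{mult}
For $h>0$,
\begin{equation}\label{m1}
|F_h-1|\le kh|\xi|,\qquad |F_h|\le\min\Big(1,\frac2{h|\xi|}\Big),\qquad h|\partial_hF_h|\le2k.
\end{equation}
If $k\de|\xi|>1$, then $|F_\de-1|\ge c_k>0$. If $k\de|\xi|\le1$, then $\de|\partial_hF_h|\le C_k|F_\de-1|$ for $0\le h\le\de$.
\end{lemma}

\begin{proof}
The bounds \eqref{m1} follow from $|m(u)|\le\min(1,2/|u|)$, $|m'|\le1/2$ and $um'(u)=e^{iu}-m(u)$. Put $\Sigma=\sum\xi_i$ and $S(u)=(\sin u)/u$. Then $F_h=e^{ih\Sigma/2}\prod S(h\xi_i/2)$, so
\[
|F_\de-1|\ge1-|S(\de|\xi|/2)|\ge c\min(1,\de^2|\xi|^2).
\]
This gives the second assertion. If $k\de|\xi|\le1$, then $\de|\Sigma|\le1$ and $\prod S(\de\xi_i/2)\ge1/2$. Hence we also have $|F_\de-1|\ge|\mathrm{Im}\,F_\de|\ge c\de|\Sigma|$. Finally, $|S'(u)|\le|u|$ gives $\de|\partial_hF_h|\le\de|\Sigma|+k\de^2|\xi|^2$.
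\end{proof}

The rest of this section is needed only for Theorem \ref{t2}, and we assume (A1)--(A3). By linearity and stationarity it suffices to treat
\begin{equation}\label{g}
0\le g\le1_{[0,a]},
\end{equation}
where $a\le\min(1,M/2)$ is as small as we please.

By (A1), $(\si^2)'(0)=0$, so $\rho$ has no mass at zero. By (A3), $\si^2(h)\le Ch^{2-\zeta}$. Therefore
\[
1<\beta\le2,\qquad k(2-\beta)<1 .
\]
Letting $h\to0$ in (A2) gives $\rho(x)\le C\si^2(x)/x^2$. By (A3), $\rho$ is locally Lipschitz on $(0,M)$, and for every $\ep>0$
\begin{equation}\label{rho}
\rho(x)+x|\rho'(x)|\le C_\ep x^{\beta-2-\ep}\qquad\text{a.e. on }(0,M).
\end{equation}

\begin{lemma}\label{spec}
For $\ep>0$, $R\ge1$ and complex $u\in L^2[0,1]$,
\begin{equation}\label{sp1}
\mu[-R,R]\le C_\ep R^{2-\beta+\ep},\qquad \int_{|\xi|>R}|\hat u|^2d\mu\le C_\ep R^{1-\beta+\ep}\int|u|^2dx .
\end{equation}
For bounded $w_1,\dots,w_j\in L^2(\mu)$, with $C_\ep$ independent of $j$,
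\begin{equation}\label{sp2}
\int_{|\xi|>R}\prod_i|w_i(\xi_i)|^2\,d\nu_j\le C_\ep R^{1-\beta+\ep}\sum_i\|w_i\|_\infty^2\prod_{l\ne i}\|w_l\|^2_{L^2(\mu)}.
\end{equation}
If $j(2-\beta)<1$, then $\nu_j$ is finite and, for $h\le1$,
\begin{equation}\label{rate}
\|X_{j,h}-\I_j(1)\|_2^2\le C_{j,\ep}\,h^{1-j(2-\beta)-\ep}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\ep$ small. Choose $\chi\in C_c^\infty(-M,M)$ with $\hat\chi\ge1_{[-1,1]}$. Then
\[
\mu[\la-1,\la+1]\le\int\hat\chi(\xi-\la)\,\mu(d\xi)=\int\chi(x)\rho(x)e^{-i\la x}dx .
\]
For large $|\la|$, bound the integral over $|x|\le1/|\la|$ directly and integrate by parts on the rest. By \eqref{rho}, $\mu[\la-1,\la+1]\le C_\ep(1+|\la|)^{1-\beta+\ep}$. This implies \eqref{sp1}, because
\[
\sum_n\sup_{[n,n+1]}|\hat u|^2\le\int(2|\hat u|^2+|\hat u'|^2)\,d\xi\le C\int|u|^2dx .
\]
For \eqref{sp2}, cover $\{|\xi|>R\}$ by the sets $\{|\xi_i|>R\}$. On the $i$-th set integrate first in $\xi_i$, using \eqref{sp1} with $u(x)=g(x)\exp(ix\sum_{l\ne i}\xi_l)$.

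Taking $w_i=1_{[-2R,2R]}$ gives $\nu_j(R<|\xi|\le2R)\le C_{j,\ep}R^{j(2-\beta)-1+\ep}$. Summing over dyadic $R$ and using \eqref{m1} proves the last assertion.
\end{proof}

Since $s(h)\to\infty$, the measure $\mu$ has unbounded support. Fix $R_0\ge1$ such that $(-R_0,R_0)$ contains four points of the support, and let $h_0=1/R_0$. For $R\ge R_0$ and $0\le h\le h_0$ define
\[
s_R^2(h)=\int_{[-R,R]}|m(h\xi)|^2d\mu,\qquad y_h=\frac{m(h\,\cdot)1_{[-R,R]}}{s_R(h)},\qquad Z_h(x)=W(e^{ix\,\cdot}y_h).
\]
As $|m|\ge1/2$ on $[-1,1]$, we have $0<c\le s_R^2(h)\le\mu[-R,R]$. The field $Z_h(x)$ has unit variance and is smooth in $(h,x)$. For $h>0$,
\begin{equation}\label{cond}
E_RH_j(Y_h(x))=\tau^jH_j(Z_h(x)),\qquad \tau=s_R(h)/s(h)\le1 .
\end{equation}

\begin{lemma}\label{lnd}
If $a$ is small enough, then for $R\ge R_0$, $0\le h\le h_0$, $2\le n\le4$ and $x_1,\dots,x_n\in[0,a]$ distinct,
\[
\mathrm{Var}\big(Z_h(x_1)\,\big|\,Z_h(x_2),\dots,Z_h(x_n)\big)\ge\frac c{\mu[-R,R]}\prod_{i=2}^n|x_1-x_i|^2 .
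\]
\end{lemma}

\begin{proof}
Let $A$ be the stationary Gaussian process with spectral measure $1_{[-R_0,R_0]}\mu$. A nonzero cubic cannot vanish at four points, so $(A,A',A'',A''')(0)$ is nondegenerate. Hence, for small $a$, the divided differences
\[
A[x_n],\quad A[x_{n-1},x_n],\quad\dots,\quad A[x_1,\dots,x_n]
\]
have a covariance matrix bounded below by a positive multiple of the identity. The first $n-1$ of them span the same space as $A(x_2),\dots,A(x_n)$. Modulo this space the last equals $A(x_1)/\prod_{i\ge2}(x_1-x_i)$. So the conditional variance for $A$ is at least $c\prod|x_1-x_i|^2$. As a quadratic form, the covariance of $s_R(h)Z_h$ dominates one quarter of that of $A$. The lemma follows.
\end{proof}

\section{Variation and maximal inequalities for stochastic processes}\label{s3}

Let $\mathbf P_u$ be the Ornstein--Uhlenbeck semigroup of $W$, which multiplies the $j$-th chaos by $e^{-ju}$, and let $P_u$ be the corresponding semigroup on $L^2(\gamma)$. We use the following known results.
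\begin{itemize}
\item[(F1)] (L\'epingle \cite{L}.) For a martingale $(S_n)$ and $r>2$, $\|V_r(S)\|_2\le C_r\sup_n\|S_n\|_2$.
\item[(F2)] If $V$ is a seminorm of a finite vector of elements of the $k$-th chaos, then $\|V\|_p\le(p-1)^{k/2}\|V\|_2$ for $p\ge2$. This follows from Nelson's hypercontractivity theorem \cite[Chapter 5]{J}, since $e^{-ku}V\le\mathbf P_uV$.
\item[(F3)] (Carbery and Wright \cite{CW}.) If $U\ne0$ is in the $k$-th chaos, then $P(|U|\le\ep\|U\|_2)\le C_k\ep^{1/k}$.
\item[(F4)] (Stein \cite[Chapter III]{S}.) $\|\sup_{u\in\mathbb Q_+}|\mathbf P_uV|\,\|_2\le C\|V\|_2$.
\item[(F5)] (Maurey and Pisier \cite{P}.) Let $Y_1,Y_2,\tilde Y_2$ be independent centered Gaussian vectors in a separable Banach space, the last two with the same law, and let $Y=Y_1+Y_2$. For a continuous polynomial map $F$ into a finite dimensional normed space,
\[
E\|F(Y)-E(F(Y)|Y_1)\|\le\frac\pi2\,E\|DF(Y)\tilde Y_2\| .
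\]
This conditional form has the usual proof: differentiate $F(Y_1+Y_2\sin\theta+\tilde Y_2\cos\theta)$ on $[0,\pi/2]$, and use rotation invariance and Jensen's inequality.
\end{itemize}
The next two lemmas are also standard. For the first, compare \cite{JSW}.

\begin{lemma}\label{sob}
Let $h\mapsto U(h)$ be a $C^1$ map from a compact interval $T$ to real $L^2(P)$, and let $t_0\in T$. Then $U$ has an absolutely continuous version, and
\[
E\sup_TU^2+EV_2(U;T)^2\le EU(t_0)^2+6\int_T\|U(h)\|_2\|U'(h)\|_2\,dh .
\]
\end{lemma}

\begin{proof}
Take the version $U(t_0)+\int_{t_0}^hU'$. Then $\sup U^2\le U(t_0)^2+2\int|UU'|$. The inequality $(x-y)^2\le2\big|x|x|-y|y|\big|$ gives $V_2(U;T)^2\le4\int|UU'|$. Now take expectations.
\end{proof}

\begin{lemma}\label{net}
If $U$ is a continuous process on $[0,1]$ with $E|U(t)-U(t')|^2\le A|t-t'|^b$ for some $b>1$, then
$E\sup_t|U(t)-U(\lfloor Nt\rfloor/N)|^2\le C_bAN^{1-b}$.
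\end{lemma}

\begin{proof}
The largest increment between neighbors in the grid of mesh $2^{-i}/N$ has second moment at most $A(2^iN)^{1-b}$. The supremum is at most the sum of these largest increments over $i\ge1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Since $F_h\to1$ pointwise, Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{h\downarrow0}EX_h^2\ge k!\,\nu_k(\R^k).
\end{equation}
Together with (F3) this proves (ii).

Suppose $\nu_k$ is finite. By dominated convergence $X_h\to X_0:=\I_k(1)$ in $L^2$. Fix $\de$. In this proof constants depend only on $k$ and $r$. Put $d=\|X_\de-X_0\|_2$ and
\[
A_0=\{k\de|\xi|\le1\},\qquad A_l=\{2^{l-1}<k\de|\xi|\le2^l\}\quad(l\ge1).
\]
By Lemma \ref{mult} and \eqref{iso},
\begin{equation}\label{mass}
\sum_{l\ge1}\nu_k(A_l)\le Cd^2 .
\end{equation}
For $h\in T_n=(2^{-n-1}\de,2^{-n}\de]$, $n\ge0$, we have in $L^2$
\begin{equation}\label{dec}
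X_h=\I_k(F_h1_{A_0})+S_n+\sum_{i\in\mathbb Z}U_i(h),
\end{equation}
where
\[
S_n=\sum_{l=1}^n\I_k(1_{A_l}),\qquad U_i(h)=\I_k\big((F_h-1_{\{i\le0\}})1_{A_{n+i}}\big),
\]
with $U_i=0$ on $T_n$ if $n+i<1$. We estimate the three terms in turn.

By Lemma \ref{mult}, the derivative in $h$ of the first term has $L^2$ norm at most $Cd/\de$. So its total variation on $[0,\de]$ has $L^2$ norm at most $Cd$.

By \eqref{iso}, $(S_n)$ is a martingale. So (F1) and \eqref{mass} give $\|V_r(S)\|_2\le Cd$.

For $h\in T_n$ and $\xi\in A_{n+i}$ with $n+i\ge1$, we have $2^{i-2}<kh|\xi|\le2^i$. By \eqref{m1},
\[
\|U_i(h)\|_2\le C2^{-|i|}\nu_k(A_{n+i})^{1/2},\qquad \|U_i'(h)\|_2\le Ch^{-1}\nu_k(A_{n+i})^{1/2}.
\]
The restriction of $U_i$ to $T_n$ extends smoothly to the closure, and Lemma \ref{sob} gives
\[
E\sup_{T_n}U_i^2+EV_2(U_i;T_n)^2\le C2^{-|i|}\nu_k(A_{n+i}).
\]
In an increasing sequence, at most two consecutive pairs have exactly one point in a given $T_n$. Hence
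\[
V_2(U_i;(0,\de])^2\le\sum_n\Big(V_2(U_i;T_n)^2+4\sup_{T_n}U_i^2\Big).
\]
By \eqref{mass}, $\|V_2(U_i;(0,\de])\|_2\le C2^{-|i|/2}d$, which is summable in $i$.

Since $\sum_i\|U_i(h)\|_2<\infty$, almost surely \eqref{dec} holds for all rational $h$. Since $X$ is continuous on $(0,\de]$ and $V_r\le V_2\le V_1$, we obtain $\|V_r(X;(0,\de])\|_2\le Cd$. A function of finite $r$-variation on $(0,\de]$ has a limit at zero. So $X_h$ converges almost surely, necessarily to $X_0$, and adding the point $0$ does not change the variation. Finally, apply (F2) to the variation over finite sets and use monotone convergence. This gives \eqref{var}. \qed

\medskip
In \cite{MR0} the chaos $:(G')^k:(g)$ is defined by smoothing $G'$ with an approximate identity $f_\ep$. The approximations there are $\I_k(\prod_i\hat f_\ep(\xi_i))$, which also tend to $\I_k(1)$. So the two definitions agree.

\begin{proof}[Proof of Corollary \ref{c1}]
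The covariance of $D_h$ is $\rho_h=\rho*\Lambda_h$, where $\Lambda_h(x)=h^{-1}(1-|x|/h)_+$. Thus
\[
EX_h^2=k!\iint\rho_h^k(x-y)g(x)g(y)\,dx\,dy .
\]
If $\rho$ is in $L^k$ near zero and $g$ is supported in a short interval, this stays bounded as $h\downarrow0$. Then $\nu_k$ is finite by \eqref{fatou}. Every $g\in\mathcal B_0$ is a finite sum of such functions.

Conversely, suppose $X_h$ converges for $g=1_{[0,2]}$. By Theorem \ref{t1}, $EX_h^2$ is bounded. In both stated cases $\rho_h^k\ge0$, so $\rho_h$ is bounded in $L^k(-1,1)$. As $k\ge2$, weak compactness shows that its distributional limit $\rho$ is in $L^k(-1,1)$.
\end{proof}

\begin{remark}\label{r2}
The proof shows that $V_2(X;[0,\de])$ is finite if and only if $V_2(S)$ is. Take $k=\de=1$, $g=1_{[0,1]}$ and
\[
G(x)=\sum_{n\ge1}c_n\big(\eta_n(1-\cos3^n\pi x)+\eta_n'\sin3^n\pi x\big),\qquad \sum c_n^2=1,
\]
with independent standard normal $\eta_n,\eta_n'$. Then $S$ runs through the partial sums of $2\sum c_n\eta_n$. These form twice a Brownian motion sampled at times increasing to $1$. Brownian motion has infinite $2$-variation on every interval. If we place enough sampling times in each interval $[1-2^{-i},1-2^{-i-1}]$, then $V_2(X;[0,1])=\infty$ almost surely.
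\end{remark}

\section{Proof of Theorem \ref{t2}(a)}\label{s5}

We begin with a reduction that serves for both (a) and (b). Assume \eqref{g}, and put
\[
Q_j(h)=\Phi_h(H_j)=\frac{X_{j,h}}{\sqrt{j!}\,s(h)^j},\qquad \Pi f=\sum_{j\le k}a_jH_j .
\]
Recall that $s^2(h)=h^{\beta-2+o(1)}$. For $1\le j\le k$, \eqref{var} and \eqref{rate} give
\[
E\sup_{\de/2\le h\le\de}s(h)^{2(k-j)}|X_{j,h}-X_{j,0}|^2\le C_\ep\de^{1-k(2-\beta)-\ep}.
\]
For small $\ep$ this is summable over dyadic $\de$. So almost surely \eqref{exp} holds for $H_0,\dots,H_k$, and it remains to show that
\begin{equation}\label{goal}
s(h)^k\,\Phi_h(f-\Pi f)\to0 .
\end{equation}

Now let $\beta<2$. We shall prove that
\begin{equation}\label{l2}
s(h)^{2k}\sum_{j>k}Q_j(h)^2\to0\qquad a.s.
\end{equation}
This implies (a). Indeed, whenever $L_h=\sum_jQ_j(h)H_j$ is in $L^2(\gamma)$, the measure $L_h\,d\gamma$ has the same moments as the image of $g\,dx$ under $Y_h$. The latter has compact support, since $G$ is continuous. Both measures have entire Fourier transforms, so they coincide. Then $\Phi_h(f)=\sum a_jQ_j(h)$ for every $f\in L^2(\gamma)$, and \eqref{goal} follows uniformly by the Cauchy--Schwarz inequality.

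Let $\de$ be small, $T=[\de/2,\de]$ and $1<b<\beta$. Potter's bounds for regularly varying functions give, for $h,h'\in T$ and $|x-x'|\le\de$,
\begin{equation}\label{pot}
\|Y_h(x)-Y_{h'}(x')\|_2^2\le C\big((|h-h'|+|x-x'|)/\de\big)^b .
\end{equation}
Since $1-r^j\le j(1-r)$ on $[-1,1]$, it follows that $\|Q_j(h)-Q_j(h')\|_2^2\le Cj(|h-h'|/\de)^b$. Let $T^N$ be the grid that cuts $T$ into $N$ equal parts, and let $h^*$ be the largest grid point not exceeding $h$. By Lemma \ref{net},
\begin{equation}\label{grid}
E\sup_{h\in T}|Q_j(h)-Q_j(h^*)|^2\le CjN^{1-b}.
\end{equation}
Put $\alpha=4/(b-1)$.

\begin{lemma}\label{fixed}
For each $j>k$ there is $c>0$ with $E\sup_Ts^k|Q_j|\le C_j\de^c$.
\end{lemma}

\begin{proof}
Choose $q\in(k,k+1]$ with $q(2-\beta)<1$. By \eqref{rho}, $\rho\in L^q(-M,M)$, so
\[
EQ_j(h)^2\le\int_{-a}^a|\rho_h(x)/s^2(h)|^q\,dx\le Cs(h)^{-2q}.
\]
Take $N=\lceil\de^{-\alpha}\rceil$. By (F2) and \eqref{grid}, for every $p\ge2$,
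\[
E\sup_Ts^k|Q_j|\le C_{j,p}\big(N^{1/p}s(\de)^{k-q}+\de^2s(\de)^k\big).
\]
Since $0<2-\beta<1/k$, it suffices to take $p$ large.
\end{proof}

\begin{lemma}\label{block}
For each small $\ep>0$ there are $j_0>k$ and $\de_0>0$ such that for $J\ge j_0$ and $\de\le\de_0$
\[
E\sup_{h\in T}\Big(\sum_{J\le j<2J}Q_j(h)^2\Big)^{1/2}\le C_\ep\,\de^{1/2}J^{\frac14-\frac1{2\beta}}(J/\de)^{4\ep}.
\]
\end{lemma}

\begin{proof}
Write $\mathbf Q=(Q_j)_{J\le j<2J}$ and let $|\cdot|$ be the Euclidean norm. Put
\[
K=J/\de,\qquad N=\lceil K^\alpha\rceil,\qquad R=(J^{1/\beta}/\de)^{1-\ep}.
\]
Errors of order $1/K$ are admissible. So by \eqref{grid} we may replace $T$ by $T^N$.

\emph{The conditional mean.} We claim that $\tau$ in \eqref{cond} satisfies
\begin{equation}\label{tau}
\tau^J\le K^{-\alpha-1},\qquad h\in T.
\end{equation}
If $J\le\de^{-\ep/2}$, then $\de R\le\de^{\ep/2}$ and $K\le\de^{-2}$. By \eqref{sp1}, $\tau^2\le\mu[-R,R]/s^2(h)\le\de^{\ep(2-\beta)/4}$ for small $\de$. This gives \eqref{tau} when $j_0$ is large.

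If $J>\de^{-\ep/2}$, then $K\le J^{1+2/\ep}$. Let $z=\de J^{-(1-\ep/2)/\beta}$ and $\Delta=G(h+z)-G(h)-G(z)$. Computing with $\rho$ and with $\mu$, we find
\[
2\si^2(z)-2\int_0^z\!\!\int_0^z\rho(h+u-v)\,du\,dv=E\Delta^2\le4z^2\mu[-R,R]+4\si^2(h)(1-\tau^2).
\]
Note that $1/z$, $1/\de$ and $R$ are at most $K$. By \eqref{rho} and \eqref{sp1}, the double integral is at most $\si^2(z)(z/\de)^{2-\beta}K^{o(1)}$, and $z^2\mu[-R,R]\le\si^2(z)(zR)^{2-\beta}K^{o(1)}$. Both are $o(\si^2(z))$, since $z/\de\le J^{-1/4}$ and $zR\le K^{-\ep/4}$. So for small $\de$
\[
1-\tau^2\ge\frac{\si^2(z)}{4\si^2(h)}\ge J^{-1+\ep/4}.
\]
Hence $\tau^J\le\exp(-J^{\ep/4}/2)$, which again gives \eqref{tau}.

By \eqref{cond} and \eqref{tau},
\[
E\max_{T^N}|E_R\mathbf Q|\le\big((N+1)J\big)^{1/2}K^{-\alpha-1}\le C/K .
\]

\emph{The fluctuation.} Let $\tilde Y$ be an independent copy of the field $Y-E_RY$. By (F5),
\[
E\max_{T^N}|\mathbf Q-E_R\mathbf Q|\le\frac\pi2E\max_{T^N}|\Gamma|,\qquad \Gamma_j(h)=\int H_j'(Y_h(x))\tilde Y_h(x)g(x)\,dx .
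\]
Given $Y$, the vectors $\Gamma(h)$ are centered Gaussian. The spectral measure of $\tilde Y_h$ is at most $4(R\si(h))^{-2}1_{\{|\xi|>R\}}\mu$. So \eqref{sp1} gives
\[
E\big(|\Gamma(h)|^2\,\big|\,Y\big)\le\frac{CR^{-1-\beta+\ep}}{\si^2(h)}\int_0^a\sum_{j<2J}H_j'(Y_h(x))^2dx .
\]
We have $H_j'=\sqrt j\,H_{j-1}$. Mehler's formula
\begin{equation}\label{meh}
\sum_j\theta^jH_j(u)^2=(1-\theta^2)^{-1/2}e^{\theta u^2/(1+\theta)},
\end{equation}
with $\theta=1-1/(2J)$, then gives $\sum_{j<2J}H_j'(u)^2\le CJ^{3/2}e^{u^2/2}$. Therefore
\[
E\big(|\Gamma(h)|^2\,\big|\,Y\big)\le C\de J^{\frac12-\frac1\beta}K^{5\ep}\,\Xi,\qquad \Xi=\sup_{h\in T}\int_0^ae^{Y_h(x)^2/2}dx .
\]
Apply (F2) conditionally, in the first chaos, with $p=2+\log N$. This gives
\[
E\max_{T^N}|\Gamma|\le C\de^{1/2}J^{\frac14-\frac1{2\beta}}K^{3\ep}\,E\,\Xi^{1/2}.
\]

It remains to bound $\Xi$. Let $Y_i^*$ be the supremum of $|Y_h(x)|$ over $h\in T$ and $x\in[i\de,(i+1)\de]$. By \eqref{pot}, Dudley's entropy bound gives $EY_i^*\le C$. The Gaussian concentration inequality gives $P(Y_i^*>C+u)\le e^{-u^2/2}$; see \cite{LT} for both. Hence
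\[
E\,\Xi^{1-\ep}\le\de^{1-\ep}\sum_{0\le i\le1/\de}Ee^{(1-\ep)(Y_i^*)^2/2}\le C_\ep\de^{-\ep}.
\]
So $E\,\Xi^{1/2}\le C_\ep\de^{-\ep}$, and the lemma follows.
\end{proof}

Choose $\ep$ with $4\ep<\frac1{2\beta}-\frac14$ and $8\ep<1-k(2-\beta)$. Sum Lemma \ref{block} over $J=2^ij_0$, $i\ge0$, and use Lemma \ref{fixed} for $k<j<j_0$. We obtain
\[
E\sup_Ts^k\Big(\sum_{j>k}Q_j^2\Big)^{1/2}\le C\de^c
\]
for some $c>0$. Summing over dyadic $\de$ proves \eqref{l2}. \qed

\section{Proof of Theorem \ref{t2}(b)}\label{s6}

Let $\beta=2$ and $2<p<\infty$. Norms of functions $f$ refer to $\gamma$. For $R\ge R_0$ we write $A\lea B$ if $A\le C_\ep R^\ep B$ for every $\ep>0$, where $C_\ep$ depends only on $\ep$, $G$, $a$, $k$ and $p$. By \eqref{sp1}, $\mu[-R,R]\lea1$.

Put $\kappa(h)=\min(R,1/h)$. Since $|\partial_hm(h\xi)|\le2\kappa(h)$ for $|\xi|\le R$,
\begin{equation}\label{y}
\|y_h\|_\infty\le C,\qquad \|\partial_hy_h\|_\infty+\|\partial_hy_h\|_{L^2(\mu)}\lea\kappa(h),\qquad \int_0^{h_0}\kappa\,dh\lea1 .
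\end{equation}
Define
\[
\Psi_h(\phi)=\int\phi(Z_h(x))g(x)\,dx,\qquad \M(\phi)=\sup_{0\le h\le h_0}|\Psi_h(\phi)| .
\]
The first two lemmas bound $\M$ on the part of $f$ at a single scale.

\begin{lemma}\label{two}
We have $\|\M(H_j)\|_2\lea1$ for $j\ge1$. If $0<t\le1$, $\|f\|_2\le1$ and $\phi=(P_t-P_{2t})f$, then
\[
\|\partial_h\Psi_h(\phi)\|_2\lea\kappa(h)t^{-1/4},\qquad \|\M(\phi)\|_2\lea1 .
\]
\end{lemma}

\begin{proof}
Write $Z=Z_h$, $\dot Z=\partial_hZ_h$, $r=EZ(x)Z(y)$ and $w=1-r^2$. The covariance of $H_j(Z(x))$ and $H_j(Z(y))$ is $r^j$, and $|r|^j\le e^{-jw/2}$. The covariance of their derivatives in $h$ is
\[
jr^{j-1}E[\dot Z(x)\dot Z(y)]+j(j-1)r^{j-2}E[\dot Z(x)Z(y)]\,E[Z(x)\dot Z(y)].
\]
As $E[\dot Z(x)Z(x)]=0$, we have
\[
|E[\dot Z(x)Z(y)]|=|E[\dot Z(x)(Z(y)-rZ(x))]|\le\|\dot Z(x)\|_2\sqrt w .
\]
So the covariance of the derivatives is at most $C\|\dot Z(x)\|_2^2\,je^{-jw/4}$ in absolute value. By Lemma \ref{lnd}, $w\ge c|x-y|^2/\mu[-R,R]$. Integrating in $x$ and $y$ gives
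\[
\|\Psi_h(H_j)\|_2\lea j^{-1/4},\qquad \|\partial_h\Psi_h(H_j)\|_2\lea\kappa(h)j^{1/4}.
\]
The Hermite coefficients of $\phi$ are $a_je^{-jt}(1-e^{-jt})$. By \eqref{meh} the series may be differentiated term by term. Orthogonality of the chaoses gives $\|\Psi_h(\phi)\|_2\lea t^{1/4}$ and $\|\partial_h\Psi_h(\phi)\|_2\lea\kappa(h)t^{-1/4}$. Both bounds on $\M$ now follow from Lemma \ref{sob} and \eqref{y}.
\end{proof}

\begin{lemma}\label{inf}
If $0<t\le1$, $|f|\le1$ and $\phi=(P_t-P_{2t})f$, then $\|\M(\phi)\|_2\lea t^{1/104}$.
\end{lemma}

\begin{proof}
We have $|\phi|\le2$ and $\phi(u)=u\psi'(u)-\psi''(u)$, where $\psi=\int_t^{2t}P_vf\,dv$ satisfies $|\psi|\le t$. Let $U=b+\sqrt v\,\eta$, with $\eta$ standard normal and $0<v\le1$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
|E\phi(U)|=\Big|E\,\psi(U)\Big(\frac{U\eta}{\sqrt v}-1-\frac{\eta^2-1}v\Big)\Big|\le\frac{Ct(1+|b|)}v .
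\end{equation}

Cut $[0,a]$ into $n$ equal intervals $I$, and let $\Psi_{h,I}$ be $\Psi_h(\phi)$ with $g$ replaced by $g1_I$. Then $|\Psi_{h,I}|\le2/n$. Comparing each interval with one that maximizes $|\Psi_{h,I}|$, we get
\begin{equation}\label{bn}
|\Psi_h(\phi)|\le\frac6n+n\max|\Psi_{h,I}\Psi_{h,I'}|^{1/2},
\end{equation}
where the maximum is over pairs at distance at least $a/n$.

Fix such a pair and put $B(h)=\Psi_{h,I}\Psi_{h,I'}$. For distinct $x_1,x_2\in I$ and $x_3,x_4\in I'$, let $v_i$ be the conditional variance of $Z_h(x_i)$ given the other three values. Conditional means have $L^2$ norm at most one, so \eqref{ibp} gives
\[
\Big|E\prod_{i=1}^4\phi(Z_h(x_i))\Big|\le C\min\Big(1,\frac t{v_1},\frac t{v_3}\Big)\le C\Big(\frac{t^2}{v_1v_3}\Big)^{3/8}.
\]
By Lemma \ref{lnd} this is $\lea t^{3/4}n^3|x_1-x_2|^{-3/4}|x_3-x_4|^{-3/4}$. Hence $EB(h)^2\lea t^{3/4}n^3$.

Lemma \ref{two} applies to $g1_I$ and $g1_{I'}$. As the factors of $B$ are bounded, it gives $\|B'(h)\|_2\lea\kappa(h)t^{-1/4}$. By Lemma \ref{sob}, $E\sup_hB^2\lea t^{1/8}n^3$. There are at most $n^2$ pairs, so \eqref{bn} yields
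\[
\|\M(\phi)\|_4\lea n^{-1}+n^{9/4}t^{1/32}.
\]
Take $n=\lceil t^{-1/104}\rceil$.
\end{proof}

\begin{lemma}\label{max}
For every polynomial $f$,
\begin{equation}\label{mx}
\Big\|\sup_{0<h\le h_0}s(h)^{k+1}|\Phi_h(f-\Pi f)|\Big\|_2\le C\|f\|_p ,
\end{equation}
with $C$ independent of $f$.
\end{lemma}

\begin{proof}
As $\Pi$ is bounded on $L^p(\gamma)$, we may assume $\Pi f=0$ and $\|f\|_p=1$. Split $f$ according to whether $|f|\le\la$ or $|f|>\la$. The second part has $L^2$ norm at most $\la^{1-p/2}$. With $\la=t^{-1/208}$, Lemmas \ref{two} and \ref{inf} give
\[
\|\M((P_t-P_{2t})f)\|_2\lea\la t^{1/104}+\la^{1-p/2}\le2t^c ,
\]
where $0<c<1$ depends only on $p$. Replace $t$ by $2^{-i}t$ and sum over $i\ge1$. For $\phi=f-P_tf$ and $t\le1$ this gives $\|\M(\phi)\|_2\lea t^c$.

Write $\tau=e^{-u}$ in \eqref{cond}. Then $E_R\Phi_h(\phi)=\Psi_h(P_u\phi)$ and $s(h)=e^us_R(h)$. Hence
\[
\sup_hs^{k+1}|E_R\Phi_h(\phi)|\lea\sup_{u\ge0}e^{(k+1)u}\M(P_u\phi).
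\]
Since $\Psi_h(P_u\phi)=\mathbf P_u\Psi_h(\phi)$ and $\mathbf P_u$ preserves positivity, $\M(P_u\phi)\le\mathbf P_u\M(\phi)$. So (F4) controls the supremum over $u\le1$. The supremum over $u\ge1$ is at most $\sum_{j>k}e^{k+1-j}jt|a_j|\M(H_j)$, whose $L^2$ norm is $\lea t$. Therefore
\begin{equation}\label{rough}
\big\|\sup_hs^{k+1}|E_R\Phi_h(f-P_tf)|\big\|_2\lea t^c .
\end{equation}

Next let $R\ge2R_0$ and $j>k$. By \eqref{iso},
\[
(E_R-E_{R/2})Q_j(h)=\tau^jU(h),\qquad U(h)=(j!)^{-1/2}\,\I_j\big(y_h^{\otimes j}1_{\{|\xi|>R/2\}}\big).
\]
Since $\|y_h\|_{L^2(\mu)}=1$, \eqref{sp2} and \eqref{y} give $\|U(0)\|_2\lea j^{1/2}R^{-1/2}$ and $\|U'(h)\|_2\lea j^{3/2}R^{-1/2}\kappa(h)$. Hence $\|\sup_h|U|\,\|_2\lea j^{3/2}R^{-1/2}$. Also $s^{k+1}\tau^j\le s_R^{k+1}\lea1$, and $\sum_j|a_j|e^{-jt}j^{3/2}\le Ct^{-2}$. Thus
\begin{equation}\label{smooth}
\big\|\sup_hs^{k+1}|(E_R-E_{R/2})\Phi_h(P_tf)|\big\|_2\lea t^{-2}R^{-1/2}.
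\end{equation}

Take $t=R^{-1/8}$ and combine \eqref{smooth} with \eqref{rough} at $R$ and at $R/2$:
\[
\big\|\sup_hs^{k+1}|(E_R-E_{R/2})\Phi_h(f)|\big\|_2\lea R^{-c/8}+R^{-1/4}.
\]
This is summable over $R=2^lR_0$, $l\ge1$. For the initial term $E_{R_0}\Phi_h(f)$, use \eqref{rough} with $t=1$ together with
\[
s^{k+1}|E_{R_0}\Phi_h(P_1f)|\le C\sum_{j>k}e^{-j}|a_j|\M(H_j).
\]
Finally, $E_R\Phi_h(f)\to\Phi_h(f)$ almost surely along this sequence for every rational $h$, and $\Phi_h(f)$ is continuous in $h$. This proves \eqref{mx}.
\end{proof}

It remains to extend \eqref{mx} to all $f\in L^p(\gamma)$. Some care is needed, as there are uncountably many $h$. By Theorem \ref{t1}, $\|\sup_{h\le h_0}|Q_j(h)|\,\|_2<\infty$ for $j\le k$. Since $s$ is bounded below on $(0,h_0]$, Lemma \ref{max} gives
\begin{equation}\label{pos}
\big\|\sup_{h\le h_0}|\Phi_h(f)|\big\|_2\le C\|f\|_p
\end{equation}
for polynomials. These are dense in $L^p(\gamma)$. So \eqref{pos} extends to bounded continuous $f$, for which the supremum can be taken over rational $h$. As $g\ge0$, it extends by monotone convergence to nonnegative lower semicontinuous $f$.

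Given $f\in L^p(\gamma)$, choose polynomials $f_n$ with $\|f-f_n\|_p<2^{-n}$. By the Vitali--Carath\'eodory theorem, $|f-f_n|$ has a lower semicontinuous majorant of norm less than $2^{-n}$. Applying \eqref{pos} to these majorants shows that almost surely $\Phi_h(f_n)\to\Phi_h(f)$ uniformly on $(0,h_0]$. By Fatou's lemma \eqref{mx} holds for $f$. Since $s(h)\to\infty$, \eqref{goal} follows. \qed

\section{Proof of Theorem \ref{t2}(c)}\label{s7}

Let
\[
f(u)=\frac1{|u|^{1/2}\log(1/|u|)}\quad\text{for }0<|u|<e^{-2},\qquad f(u)=0\quad\text{otherwise}.
\]
This function is in $L^2(\gamma)$, is lower semicontinuous, and decreases on $(0,e^{-2})$. For every $C>0$, $f(Cx^2)$ is not integrable near $x=0$. We construct $G$ as a rapid limit of smooth processes whose increments have a double zero for some small $h$.

Let $A_1,A_2,\dots$ be independent centered stationary Gaussian processes with covariance $(1+x^2)^{-1}$. Their spectral density is $e^{-|\xi|}/2$, so their paths are smooth. For $\la_1\ge1$ and $\la_{n+1}\ge2\la_n$, to be chosen, put
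\[
U_n(x)=\int_0^xA_n(\la_ny)\,dy,\qquad G_n=\sum_{i\le n}U_i,\qquad G=\sum_{i\ge1}U_i ,
\]
and $\si_n^2(h)=EG_n^2(h)$. We have $EU_n(x)^2\le\pi x/\la_n$ and $EU_n'(x)^2=1$. By Lemma \ref{sob},
\begin{equation}\label{un}
\big\|\sup_{[0,L]}|U_n|\big\|_2\le C_L\la_n^{-1/4}.
\end{equation}
So the series for $G$ converges locally uniformly.

\emph{The hypotheses hold.} Here $\rho(x)=\sum_n(1+\la_n^2x^2)^{-1}$. On $(0,\infty)$ this function decreases, $\rho(0+)=\infty$, and
\[
\rho(x)\le C\log(2+1/x),\quad \rho(x)-\rho(2x)\le C,\quad x|\rho'(x)|\le2\rho(x),\quad \rho(3x/4)\le2\rho(x).
\]
Thus $\rho$ is slowly varying at zero, and $\si^2(h)=2\int_0^h(h-u)\rho(u)\,du\sim h^2\rho(h)$. This gives (A1) with $\beta=2$, and (A3) for every $k$. The left side of (A2) is at most $2h^2\rho(7x/8)\le4h^2\rho(x)$, and $\si^2(x)\ge x^2\rho(x)$. So (A2) holds too.

\emph{Double zeros.} Write $\Delta_hw(x)=w(x+h)-w(x)$. Let $\mathcal O$ be the set of $w\in C[0,7]$ such that $\Delta_hw(0)>0$ and $\Delta_hw(4)>0$ for all $h\in[1,3]$, and
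\[
\min_{[0,4]}\Delta_1w<0<\min_{[0,4]}\Delta_3w .
\]
This set is open and invariant under adding constants. It contains $w(x)=(x-3)^3-x$, for which $\Delta_hw(x)/h=3(x-3+h/2)^2+h^2/4-1$.

If $w\in\mathcal O$ is smooth, then $\min_{[0,4]}\Delta_hw=0$ for some $h\in(1,3)$. The first zero $x_0$ of $\Delta_hw$ is an interior minimum, so $0<\Delta_hw(x)\le C(x_0-x)^2$ on $[0,x_0)$. For this $h$,
\begin{equation}\label{div}
\int_0^4f(c\,\Delta_hw(x))\,dx=\infty\qquad\text{for every }c>0.
\end{equation}

For $w\in C[0,2]$ and $v\in C[0,1]$ with $v>0$ on $(0,1]$, define
\[
\Theta_n(w,v)=\sup_{0<h\le1/n}\int_0^1f\big(\Delta_hw(x)/v(h)\big)\,dx .
\]
We claim that, for fixed $\la_1,\dots,\la_{n-1}$,
\begin{equation}\label{claim}
P\big(\Theta_n(G_n,\si_n)=\infty\big)\to1\qquad\text{as }\la_n\to\infty .
\end{equation}
Indeed, locally uniformly,
\[
\la_nG_n(x/\la_n)\to w_n(x):=xG_{n-1}'(0)+\int_0^xA_n(y)\,dy .
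\]
The process $A_n$ is ergodic, since it has a spectral density. That density is positive, so no nonzero signed measure on $[0,7]$ annihilates $A_n$. Hence the law of $A_n$ has full support in $C[0,7]$. Almost surely, then, the translates $A_n(i+\cdot)$, $i\ge1$, are dense in $C[0,7]$, and so $w_n(i+\cdot)\in\mathcal O$ for some $i$. For all large $\la_n$ the function $\la_nG_n((i+\cdot)/\la_n)$ is also in $\mathcal O$, and $(i+7)/\la_n<1/n$. Now \eqref{div} gives \eqref{claim}.

\emph{The choice of $\la_n$.} By Fatou's lemma, $\Theta_n$ is lower semicontinuous for the metric given by the sum of the two uniform norms. We choose $\la_n$ and $d_n>0$ inductively, starting from $d_0=1$. By \eqref{un} and \eqref{claim} we can take $\la_n$ so large that
\[
\big\|\sup_{[0,2]}|U_n|\big\|_2\le4^{-n}\min_{i<n}d_i,\qquad P\big(\Theta_n(G_n,\si_n)=\infty\big)>1-2^{-n}.
\]
Then take $d_n$ so small that, with probability greater than $1-2^{-n}$, $\Theta_n>n$ on the whole ball of radius $d_n$ about $(G_n,\si_n)$.

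With these choices,
\[
\sup_{[0,1]}|\si-\si_n|\le\big\|\sup_{[0,2]}|G-G_n|\big\|_2\le4^{-n}d_n/3 .
\]
By Markov's inequality, $(G,\si)$ lies in that ball with probability at least $1-4^{-n}$. The Borel--Cantelli lemma shows that almost surely $\Theta_n(G,\si)>n$ for all large $n$. This is (c). \qed

\end{document}
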